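\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eqdef}{\mathbin{\stackrel{\rm def}{=}}}
\newcommand{\cost}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Spectrum Approximation Without Deflation or Stochastic Gradients:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting the singular values of a matrix at each scale is enough to estimate its nuclear norm and many other spectral statistics. Musco, Netrapalli, Sidford, Ubaru, and Woodruff showed that such a histogram can be approximated without paying for an SVD. Their proof combines block Krylov deflation, a low-rank preconditioner, variance reduced stochastic gradient descent, black-box acceleration, and a stable approximation of the matrix sign function.

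We give a short, self-contained proof of their theorem, including all three of its runtime bounds. The main step is a ridge regression solver that draws one sequence of rows and uses the first sixteenth of the sequence, recursively, to precondition the whole. The analysis needs only two standard concentration inequalities and the textbook guarantees of the Chebyshev and minimum residual iterations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bv A\in\R^{n\times d}$ have singular values $\sigma_1\ge\ldots\ge\sigma_d$. Computing all of them takes matrix multiplication time with known methods. To estimate a sum such as $\sum_i\sigma_i^p$, however, it suffices to know roughly how many singular values fall in each interval of a geometric grid. The main theorem of Musco, Netrapalli, Sidford, Ubaru, and Woodruff \cite{MNS} computes these counts, in a time that does not depend on how large the top few singular values are. We ask how little is needed to prove it.

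\subsection{Our Contributions}

We prove the following. Here $d_s(\bv A)$ is the largest number of nonzeros in a row of $\bv A$.

\begin{theorem}[Histogram Approximation]\label{thm:main}
Let $\bv A\in\R^{n\times d}$ with $d\le n$ and $\norm{\bv A}_2\le1$. Let $\epsilon,\alpha\in(0,1)$, let $T\ge0$ be an integer, and put $\lambda\eqdef(1-\alpha)^T$. Set $a_0=1$, draw $a_1$ uniformly from $[1-\alpha/4,1]$, and set $a_t=a_1(1-\alpha)^{t-1}$ for $t\ge2$. Let $b_t$ be the number of $i$ with $\sigma_i^2\in[a_{t+1},a_t]$, and let $b_{-1}=0$. For an input parameter $k\in\{1,\ldots,d\}$, define
\[
\bar\kappa\eqdef\frac{k\sigma_k^2+\sum_{i>k}\sigma_i^2}{d\lambda}
\qquad\text{and}\qquad
\hat\kappa\eqdef\frac{\sigma_{k+1}^2}{\lambda}.
\]
With probability at least $99/100$, Algorithm~\ref{alg:hist} returns $\tilde b_0,\ldots,\tilde b_T$ with
\[
(1-\epsilon)b_t\le\tilde b_t\le(1+\epsilon)b_t+\epsilon(b_{t-1}+b_{t+1})\qquad\text{for all }t,
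\]
in time $\tilde O(\cost/(\epsilon\alpha)^3)$, where $\cost$ may be taken to be any one of
\begin{align}
&\nnz(\bv A)k+dk^{\omega-1}+\sqrt{\nnz(\bv A)\,[d\cdot d_s(\bv A)+dk]\,\bar\kappa},\label{eq:sparse}\\
&\nnz(\bv A)\bigl(k+\sqrt{\hat\kappa}\bigr),\label{eq:krylov}\\
&nd+dk^{\omega-1}+n^{1/2}d^{3/2}\sqrt{\bar\kappa}.\label{eq:dense}
\end{align}
\end{theorem}

\paragraph{Relation to the Original Statement:}
Theorem 1 of \cite{MNS} is labeled informal, and it leaves out the scaling and the random shift $a_1$. We include both exactly as in the formal version, Theorem 8 of that paper, whose guarantee follows by taking $\epsilon=\min\{\epsilon_1,T\epsilon_2\}$. The factor $(\epsilon\alpha)^{-3}$ matches the number of regression calls in the original proof.

Bound \eqref{eq:sparse} is the first runtime of \cite{MNS}. Bound \eqref{eq:krylov} is the second, with the terms $dk^{\omega-1}$ and $dk\lceil\sqrt{\hat\kappa}\rceil$ removed. Their dense bound is \eqref{eq:dense} with $nd^{\omega'-1}$ in place of $nd+dk^{\omega-1}$, where $d^{\omega'}$ is the cost of a $d\times d$ by $d\times k$ product. Ours is no larger. Indeed $\omega'\ge2$, and a square product splits into $\lceil d/k\rceil$ rectangular ones, so $d^{\omega'}=\Omega(kd^{\omega-1})=\Omega(dk^{\omega-1})$.

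\paragraph{What Is Simpler:}
Table~\ref{tab} lists the machinery behind the original proof and what takes its place. Everything in the right column is proved below. We never approximate a singular vector, and we never analyze a stochastic iteration. We treat only the histogram theorem, and do not revisit the Schatten norm algorithms or the lower bounds of \cite{MNS}.

\begin{table}[h]
\centering\small
\begin{tabular}{|p{0.53\textwidth}|p{0.39\textwidth}|}
\hline
\textbf{Used in \cite{MNS}} & \textbf{Used here}\\\hline
Block Krylov guarantees \cite{MM} and the analysis of a deflation preconditioner \cite{GOS} & Row sampling (Lemmas~\ref{lem:prefix} and~\ref{lem:prob}), or $k$ extra roots of a polynomial (Theorem~\ref{thm:krylov})\\\hline
SVRG \cite{JZ}, three variance bounds, implicitly stored iterates, and an acceleration theorem \cite{FGKS} & One recursion on prefixes of the sample (Lemma~\ref{lem:rec})\\\hline
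The stable matrix sign approximation of \cite{AZL} & One Fourier series (Lemma~\ref{lem:step})\\\hline
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab}
\end{table}

\subsection{Related Work on Spectrum Approximation}

The outer structure of our algorithm is that of \cite{MNS}: soft windows, stochastic trace estimation \cite{Hut}, and a randomly shifted grid. Section~\ref{sec:hist} is their shifting argument in condensed form. The reduction from step functions to ridge regression is due to Frostig, Musco, Musco, and Sidford \cite{FMMS}, and Allen-Zhu and Li \cite{AZL} obtained the number of calls that we reprove in Lemma~\ref{lem:step}. Our proof of that lemma damps Chebyshev coefficients as in the kernel polynomial method \cite{WWAF}, and uses a classical error formula for the Chebyshev recurrence, as in \cite{BKM}.

Derezi\'nski, Musco, and Yang \cite{DMY} and Derezi\'nski and Sidford \cite{DS} keep the reduction of \cite{MNS} and supply faster solvers based on sparse subspace embeddings. For dense matrices these go beyond Theorem~\ref{thm:main}. In particular, \cite{DS} estimates the nuclear norm in nearly linear time. Their headline runtimes are at least quadratic in $d$, so they do not imply \eqref{eq:sparse}.

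The closest earlier work to our solver is the warm-up algorithm of \cite{DS}. It preconditions recursively with ever smaller regularized sketches and ends with the Woodbury identity, adapting a method from Laplacian solvers \cite{ST}. We take this plan from them. What we add is to use nested prefixes of one row sample, with one regularizer, and to confine each level to the coordinates that its rows touch. This makes the cost of a level proportional to its number of nonzeros, which is what \eqref{eq:sparse} requires.

The sampling tools are also known, and we include their short proofs. Ridge leverage score sampling is analyzed in \cite{AM,CMM}. Computing the scores by repeatedly lowering the regularizer goes back to \cite{LMP,KLMMS}, and estimating them by random projection to \cite{SS}. That a Krylov method pays one iteration per outlying eigenvalue is classical \cite{AxL}.

\subsection{Algorithmic Approach}

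\paragraph{From Histograms to Linear Systems:}
Write $\bv M=\bv A^T\bv A$. An eigenvalue $x$ of $\bv M$ exceeds $\theta$ exactly when $(x-\theta)/(x+\theta)$ is positive. A low degree polynomial in this ratio therefore approximates the step at $\theta$, however small $\theta$ is, and we can apply it by solving systems in $\bv M+\theta\bv I$. The trace of a difference of two steps counts the eigenvalues between them.

\paragraph{A Sample Preconditions Itself:}
Sample and rescale rows $\bv c_1,\bv c_2,\ldots$ of $\bv A$, and let $\bv H_s=\rho\bv I+\sum_{j\le s}\bv c_j\bv c_j^T$. With suitable probabilities and $\rho$ about $\sum_{i>k}\sigma_i^2$, the matrix $\bv H_s$ is within a constant factor of $s\bv M+\rho\bv I$ as soon as $s$ is about $k$. Thus $\bv H_s$ preconditions $\bv M+\theta\bv I$ with condition number about $\rho/(s\theta)$. For the same reason, $\bv H_{s/16}$ preconditions $\bv H_s$ with constant condition number. Twelve Chebyshev steps turn out to suffice, and since $12<16$, the whole recursion costs about as much as reading the sample. We choose $s$ so that this matches the cost of reading $\bv A$.

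\subsection{Paper Outline}

\noindent\textbf{Section~\ref{sec:prelim}: Preliminaries}. We fix notation and state the four facts that we assume.

\medskip\noindent\textbf{Section~\ref{sec:count}: Counting Singular Values}. We state our two solvers and use them to count the spectrum in one interval.

\medskip\noindent\textbf{Section~\ref{sec:hist}: Approximating the Histogram}. We deduce Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Section~\ref{sec:solvers}: Linear System Solvers}. We construct the two solvers.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Matrices:}
Throughout, $\norm{\bv A}_2\le1$, the rows of $\bv A$ are $\bv a_i^T$, and $\bv M\eqdef\bv A^T\bv A$. We set $\sigma_i=0$ for $i$ beyond the rank of $\bv A$, and $\Delta\eqdef\sum_{i>k}\sigma_i^2$. Zero rows and columns affect no nonzero singular value and are ignored, so a vector operation costs $O(\nnz(\bv A))$. For symmetric matrices, $\bv X\approx\bv Y$ means $\frac12\bv Y\preceq\bv X\preceq\frac32\bv Y$.

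\medskip\noindent\textbf{Runtimes:}
As in \cite{MNS}, we count exact arithmetic operations, and $\omega$ is the best available exponent for multiplying, and hence inverting, square matrices. `With high probability' (w.h.p.) means with any prescribed failure probability. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n$ and in the reciprocals of the failure probability and of the accuracy, width, and cutoff parameters ($\epsilon,\delta,\eta,\alpha,\gamma,\lambda,\theta$).

\medskip\noindent\textbf{Standard Tools:}
The Chebyshev polynomials $\mathsf T_j$ and $\mathsf U_j$ both obey $f_j=2zf_{j-1}-f_{j-2}$, with $\mathsf T_0=\mathsf U_0=1$, $\mathsf T_1=z$, and $\mathsf U_1=2z$. We have $\mathsf T_j(\cos\phi)=\cos j\phi$, and $|\mathsf U_j|\le j+1$ on $[-1,1]$.

\begin{fact}[Gaussian Projection {\cite[Chapter 2]{Wai}}]\label{fact:jl}
Let $\bv G$ have $S$ rows and independent $\mathcal N(0,1/S)$ entries. For any fixed $\bv v$ and $\epsilon\in(0,1)$, we have $\norm{\bv G\bv v}_2^2\in(1\pm\epsilon)\norm{\bv v}_2^2$ except with probability $2e^{-S\epsilon^2/8}$.
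\end{fact}

\begin{fact}[Matrix Bernstein {\cite[Theorem 1.4]{Tro}}]\label{fact:bern}
Let $\bv X_j$ be independent, symmetric, mean zero $d\times d$ matrices with $\norm{\bv X_j}_2\le L$ and $\sum_j\E\bv X_j^2\preceq L\bv I$. Then $\norm{\sum_j\bv X_j}_2\le\frac12$ except with probability $2de^{-1/(10L)}$.
\end{fact}

\begin{fact}[Chebyshev Iteration {\cite[Chapters 6 and 12]{Saad}}]\label{fact:cheb}
Let $\mu>0$, $\kappa>1$, and $\delta=2e^{-2q/\sqrt\kappa}$. Shifting and scaling $\mathsf T_q$ gives a polynomial $P$ of degree $q$ with $P(0)=1$ and $|P|\le\delta$ on $[\mu,\kappa\mu]$. If $\bv H\succ\bv 0$ and $\mu\bv H^{-1}\preceq\bv Y\preceq\kappa\mu\bv H^{-1}$, then $\bv Z=(\bv I-P(\bv Y\bv H))\bv H^{-1}$ is symmetric and
\[
(1-\delta)\bv H^{-1}\preceq\bv Z\preceq(1+\delta)\bv H^{-1}.
\]
Applying $\bv Z$ to a vector takes at most $q$ products with each of $\bv Y$ and $\bv H$, and $O(q)$ vector operations.
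\end{fact}

\noindent The symmetry and the displayed bound are immediate from $\bv H^{1/2}\bv Z\bv H^{1/2}=\bv I-P(\bv H^{1/2}\bv Y\bv H^{1/2})$.

\begin{fact}[Minimum Residual Iteration \cite{PS}]\label{fact:minres}
Given $\bv H\succ\bv 0$ and $\bv y$, the $j$th MINRES iterate satisfies $\norm{\bv y-\bv H\bv x_j}_2\le\norm{Q(\bv H)\bv y}_2$ for every polynomial $Q$ of degree at most $j$ with $Q(0)=1$. Each iteration takes one product with $\bv H$ and $O(1)$ vector operations.
\end{fact}

\section{Counting Singular Values via Ridge Regression}\label{sec:count}

Outside of Section~\ref{sec:solvers}, we access $\bv A$ only through the following operation.

\begin{definition}[Ridge Solve]
For $\theta>0$ and $\eta\in(0,1)$, a \emph{$(\theta,\eta)$-solve} takes a vector $\bv y$ and returns $\bv x$ with $\norm{\bv x-\theta(\bv M+\theta\bv I)^{-1}\bv y}_2\le\eta\norm{\bv y}_2$.
\end{definition}

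\subsection{Step Function Approximation}

\begin{lemma}[Step Function via a Smoothed Square Wave]\label{lem:step}
Let $\theta>0$, $\gamma,\delta\in(0,1)$, $q=\lceil6\ln(2/\delta)/\gamma\rceil$, and $\eta=\delta/(16q^3)$. There is a function $s_\theta:[0,\infty)\to[0,1]$ with
\[
s_\theta(x)\le\delta\ \text{ for }x\le e^{-\gamma}\theta
\qquad\text{and}\qquad
s_\theta(x)\ge1-\delta\ \text{ for }x\ge e^{\gamma}\theta,
\]
such that $s_\theta(\bv M)\bv y$ can be computed to error $\delta\norm{\bv y}_2$ with $q$ calls to a $(\theta,\eta)$-solve and $O(q)$ vector operations.
\end{lemma}

\begin{proof}
Write $z=\frac{x-\theta}{x+\theta}=\cos\phi$. Let $\xi\sim\mathcal N(0,h^2)$ with $h=\gamma/\sqrt{18\ln(2/\delta)}$, and define
\[
s_\theta(x)\eqdef\Pr[\cos(\phi+\xi)>0].
\]
If $x\notin(e^{-\gamma}\theta,e^\gamma\theta)$ then $|z|\ge\tanh(\gamma/2)\ge\gamma/3$. So $\cos(\phi+\xi)$ has the sign of $z$ unless $|\xi|\ge\gamma/3$, an event of probability at most $2e^{-\gamma^2/(18h^2)}=\delta$. This gives the two inequalities.

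As a function of $\phi$, $s_\theta$ is a square wave convolved with a Gaussian. The convolution multiplies the $j$th Fourier coefficient by $e^{-j^2h^2/2}$, so
\[
s_\theta(x)=\frac12+\sum_{j\ge1}\beta_j\mathsf T_j(z),\qquad \beta_j=\frac{2\sin(j\pi/2)}{\pi j}\,e^{-j^2h^2/2}.
\]
Since $(qh)^2\ge2\ln(2/\delta)$, comparison with an integral gives $\sum_{j>q}|\beta_j|\le(qh)^{-2}e^{-(qh)^2/2}\le\delta/2$.

To evaluate the first $q$ terms, substitute $\bv M$ for $x$. Then $z$ becomes $\bv X=\bv I-2\theta(\bv M+\theta\bv I)^{-1}$, and $\norm{\bv X}_2\le1$. Running the Chebyshev recurrence with one solve per step produces
\[
\bv v_0=\bv y,\qquad\bv v_1=\bv X\bv y+\bv e_1,\qquad\bv v_j=2\bv X\bv v_{j-1}-\bv v_{j-2}+\bv e_j,
\]
where $\norm{\bv e_j}_2\le4\eta\norm{\bv v_{j-1}}_2$. By linearity, $\bv v_j-\mathsf T_j(\bv X)\bv y=\sum_{i=1}^j\mathsf U_{j-i}(\bv X)\bv e_i$. If $j\le q$ and all earlier iterates have norm at most $2\norm{\bv y}_2$, this error has norm at most $8\eta q^2\norm{\bv y}_2=\frac{\delta}{2q}\norm{\bv y}_2$, and then $\norm{\bv v_j}_2\le2\norm{\bv y}_2$ too. By induction the error bound holds for all $j\le q$. As $|\beta_j|\le1$, we may return $\frac12\bv y+\sum_{j=1}^q\beta_j\bv v_j$.
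\end{proof}

\subsection{Ridge Regression}

We use two solvers, both proved in Section~\ref{sec:solvers}. Their runtimes include all preprocessing.

\begin{theorem}[Ridge Regression -- Krylov Method]\label{thm:krylov}
A $(\theta,\eta)$-solve can be performed in time $\tilde O\bigl(\nnz(\bv A)(k+\sigma_{k+1}/\sqrt\theta)\bigr)$.
\end{theorem}

\begin{theorem}[Ridge Regression -- Nested Sampling]\label{thm:sample}
Let $r\ge\max\{d_s(\bv A),k\}$ and $N\ge\max\{\nnz(\bv A),kr\}$. W.h.p., a $(\theta,\eta)$-solve can be performed in time $\tilde O\bigl(N+dk^{\omega-1}+\sqrt{Nr\Delta/\theta}\bigr)$.
\end{theorem}

\begin{corollary}[Cost of One Solve]\label{cor:cost}
For $\theta\ge\lambda/2$ and each choice of $\cost$ in Theorem~\ref{thm:main}, w.h.p.\ a $(\theta,\eta)$-solve can be performed in time $\tilde O(\cost)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:krylov} gives \eqref{eq:krylov}. Both $\Delta/\theta$ and $k\sigma_k^2/\theta$ are at most $2d\bar\kappa$, so Theorem~\ref{thm:sample} with $r=d$ and $N=nd$ gives \eqref{eq:dense}. For \eqref{eq:sparse}, let $r=d_s(\bv A)+k$ and $N=\nnz(\bv A)$. If $N\ge kr$, use Theorem~\ref{thm:sample}. Otherwise use Theorem~\ref{thm:krylov}, and note that $N\sigma_{k+1}/\sqrt\theta\le\sqrt{N\cdot kr\cdot\sigma_k^2/\theta}\le\sqrt{2Nrd\bar\kappa}$.
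\end{proof}

\subsection{Counting in a Spectral Window}

\begin{lemma}[Window Count]\label{lem:window}
Let $0<a\le b\le1$ and $\epsilon,\gamma\in(0,1)$. Let $n_{\rm in}$ and $n_{\rm out}$ be the numbers of $i$ with $\sigma_i^2$ in $R_{\rm in}=[a,b]$ and in $R_{\rm out}=[e^{-2\gamma}a,e^{2\gamma}b]$, respectively. Using $\tilde O(\epsilon^{-2}\gamma^{-1})$ solves with $\theta\ge e^{-\gamma}a$ and $\eta=\mathrm{poly}(\epsilon\gamma/d)$, and as many vector operations, we can compute $\tilde b$ such that w.h.p.
\[
(1-\epsilon)n_{\rm in}\le\tilde b\le(1+\epsilon)n_{\rm out}.
\]
\end{lemma}

\begin{proof}
Take $\delta=\epsilon/(32d)$ in Lemma~\ref{lem:step} and let $w=s_{e^{-\gamma}a}-s_{e^\gamma b}$. Then
\begin{equation}\label{eq:sandwich}
\bv 1_{R_{\rm in}}-2\delta\le w\le\bv 1_{R_{\rm out}}+2\delta.
\end{equation}
Let $\bv u_i$ be orthonormal eigenvectors of $\bv M$, and draw $\bv G$ as in Fact~\ref{fact:jl} with $S=\tilde O(\epsilon^{-2})$ rows $\bv g_l^T$. W.h.p.\ every $\norm{\bv G\bv u_i}_2^2$ lies in $1\pm\epsilon/4$, and so $\norm{\bv G}_F^2\le2d$. Use Lemma~\ref{lem:step} to compute an estimate $\hat b$ of
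\[
\sum_l\bv g_l^Tw(\bv M)\bv g_l=\sum_i\norm{\bv G\bv u_i}_2^2\,w(\sigma_i^2).
\]
The evaluation error and the slack in \eqref{eq:sandwich} each contribute at most $2\delta\norm{\bv G}_F^2\le\epsilon/8$. Hence
\[
(1-\epsilon/4)n_{\rm in}-\epsilon/4\le\hat b\le(1+\epsilon/4)n_{\rm out}+\epsilon/4.
\]
Return $\tilde b=\hat b$ if $\hat b>1/2$, and $\tilde b=0$ otherwise. The lower bound is trivial if $n_{\rm in}=0$, and otherwise $\hat b\ge(1-\epsilon/2)n_{\rm in}>1/2$. For the upper bound, $\tilde b=0$ if $n_{\rm out}=0$, and otherwise $\tilde b\le(1+\epsilon/2)n_{\rm out}$.
\end{proof}

\section{Approximating the Histogram via Random Shifting}\label{sec:hist}

Algorithm~\ref{alg:hist} counts each bucket separately. We need only check that few eigenvalues lie close to a bucket boundary.

\begin{algorithm}[h]
\caption{Histogram from Window Counts}\label{alg:hist}
\textbf{Input:} $\bv A,\epsilon,\alpha,T,k$ as in Theorem~\ref{thm:main}.\\
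\textbf{Output:} The shift $a_1$ and counts $\tilde b_0,\ldots,\tilde b_T$.
\begin{algorithmic}
\State Draw $a_1$, form the boundaries $a_t$, and set $\gamma=\epsilon\alpha/(12800(T+1))$.
\For{$t=0,\ldots,T$}
\State Compute $\tilde b_t$ by Lemma~\ref{lem:window} on $[a_{t+1},a_t]$ with parameters $\epsilon/4$ and $\gamma$, solving by Corollary~\ref{cor:cost}.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le t\le T+1$, call $i$ \emph{close to $a_t$} if $|\ln(\sigma_i^2/a_t)|\le2\gamma$, and let $e_t$ count such $i$. Let $D_t$ be the set of $i$ that are close to $a_t$ for at least one value of the shift. This set is not random. Changing the shift moves $\ln a_t$ by at most $-\ln(1-\alpha/4)$. So for $i\in D_t$ and every shift,
\[
|\ln(\sigma_i^2/a_t)|\le2\gamma-\ln(1-\alpha/4)\le-\ln(1-\alpha).
\]
Together with $\sigma_i^2\le1$, this places $\sigma_i^2$ in $[a_{t+1},a_{t-1}]$. Thus $|D_t|\le b_{t-1}+b_t$ always.

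The shifts that make a given $i$ close to $a_t$ form a subinterval of $(0,1]$ whose logarithmic length, and hence whose length, is at most $4\gamma$. Therefore $\E e_t\le(16\gamma/\alpha)|D_t|$. By Markov's inequality and a union bound, except with probability $(T+1)\cdot64\gamma/(\epsilon\alpha)=1/200$,
\[
e_t\le\tfrac\epsilon4|D_t|\le\tfrac\epsilon4(b_{t-1}+b_t)\qquad\text{for all }1\le t\le T+1.
\]
Choose the remaining failure probabilities to total $1/200$. For bucket $t$ we have $n_{\rm in}=b_t$ and $n_{\rm out}\le b_t+e_t+e_{t+1}$, where we may set $e_0=0$ because no eigenvalue exceeds $a_0$. Lemma~\ref{lem:window} gives
\[
(1-\epsilon)b_t\le\tilde b_t\le\left(1+\tfrac\epsilon4\right)\left(b_t+\tfrac\epsilon4(b_{t-1}+2b_t+b_{t+1})\right)\le(1+\epsilon)b_t+\epsilon(b_{t-1}+b_{t+1}).
\]
Since $T\le\alpha^{-1}\ln(1/\lambda)$, the number of solves is $\tilde O((T+1)\epsilon^{-2}\gamma^{-1})=\tilde O((\epsilon\alpha)^{-3})$. Each has $\theta\ge e^{-\gamma}a_1\lambda\ge\lambda/2$, and so costs $\tilde O(\cost)$ by Corollary~\ref{cor:cost}.
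\end{proof}

\section{Linear System Solvers}\label{sec:solvers}

It remains to prove Theorems~\ref{thm:krylov} and~\ref{thm:sample}. Write $\bv M_\theta\eqdef\bv M+\theta\bv I$, and note that $\norm{\theta\bv M_\theta^{-1}}_2\le1$.

\subsection{Unpreconditioned Krylov Method}

\begin{proof}[Proof of Theorem~\ref{thm:krylov}]
Run MINRES until $\norm{\bv y-\bv M_\theta\bv x}_2\le\eta\norm{\bv y}_2$. Then $\theta\bv x$ is a valid output. To bound the number of iterations, take $P$ from Fact~\ref{fact:cheb} with $\mu=\theta$, $\kappa=2+\sigma_{k+1}^2/\theta$, and $q=\lceil\sqrt\kappa\ln(2/\eta)\rceil$, and let
\[
Q(x)=P(x)\prod_{i:\,\sigma_i>\sigma_{k+1}}\left(1-\frac{x}{\sigma_i^2+\theta}\right).
\]
The product vanishes at the eigenvalues of $\bv M_\theta$ above $\sigma_{k+1}^2+\theta$. At the other eigenvalues it lies in $[0,1]$, and $|P|\le\eta$. So $\norm{Q(\bv M_\theta)}_2\le\eta$, and by Fact~\ref{fact:minres} we stop within $k+q$ iterations.
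\end{proof}

\subsection{Row Sampling}

Fix $r$ and $N$ as in Theorem~\ref{thm:sample}. The \emph{ridge leverage scores} $\tau_i(\nu)\eqdef\bv a_i^T(\bv M+\nu\bv I)^{-1}\bv a_i$ satisfy
\begin{equation}\label{eq:scores}
\tau_i(\nu/2)\le2\tau_i(\nu)
\qquad\text{and}\qquad
\sum_i\tau_i(\nu)=\sum_i\frac{\sigma_i^2}{\sigma_i^2+\nu}\le k+\frac\Delta\nu.
\end{equation}
Call a distribution $p$ on the rows \emph{$\nu$-good} if $\tau_i(\nu)\le36k\,p_i$ for all $i$. Given such a $p$ and a number $\rho>0$, draw $\bv c_1,\bv c_2,\ldots$ independently, each equal to $\bv a_i/\sqrt{p_i}$ with probability $p_i$, and let
\[
\bv H_s\eqdef\rho\bv I+\sum_{j=1}^s\bv c_j\bv c_j^T.
\]
Fix an integer $m=\tilde O(k)$ so large that $2de^{-m/(360k)}$ is below the desired failure probability.

\begin{lemma}[Prefix Concentration]\label{lem:prefix}
If $p$ is $\nu$-good, $\rho\ge m\nu$, and $s\ge m$, then w.h.p.\ $\bv H_s\approx s\bv M+\rho\bv I$.
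\end{lemma}

\begin{proof}
Let $\bv F=\E\bv H_s=s\bv M+\rho\bv I$ and $\bv W_j=\bv F^{-1/2}\bv c_j\bv c_j^T\bv F^{-1/2}$. Since $\bv F\succeq m(\bv M+\nu\bv I)$, we have $\bv 0\preceq\bv W_j\preceq L\bv I$ for $L=36k/m$. So $\bv X_j=\bv W_j-\E\bv W_j$ has norm at most $L$, and $\sum_j\E\bv X_j^2\preceq\sum_j\E\bv W_j^2\preceq L\sum_j\E\bv W_j\preceq L\bv I$. Apply Fact~\ref{fact:bern} to $\sum_j\bv X_j=\bv F^{-1/2}\bv H_s\bv F^{-1/2}-\bv I$.
\end{proof}

The shortest prefix can be inverted directly. If $\bv C$ has rows $\bv c_1^T,\ldots,\bv c_m^T$, the Woodbury identity gives
\begin{equation}\label{eq:wood}
\bv H_m^{-1}=\rho^{-1}\left(\bv I-\bv C^T(\rho\bv I+\bv C\bv C^T)^{-1}\bv C\right).
\end{equation}
Forming and inverting the inner $m\times m$ matrix takes $O(\lceil d/m\rceil m^\omega)=\tilde O(dk^{\omega-1})$ time. After that, a product with $\bv H_m^{-1}$ costs $O(mr+m^2)=\tilde O(N)$, plus $O(1)$ vector operations.

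\begin{lemma}[Sampling Probabilities via Halving]\label{lem:prob}
In time $\tilde O(N+dk^{\omega-1})$ we can find, w.h.p., a number $\nu\le\theta+\Delta/k$ and a $\nu$-good distribution $p$.
\end{lemma}

\begin{proof}
Start with $\nu=\norm{\bv A}_F^2\le d$ and $p_i=\norm{\bv a_i}_2^2/\nu$, which is $\nu$-good. While $\nu>\theta$, do the following.

Sample $\bv H_m$ from $p$ with $\rho=m\nu$, and let $\bv B$ be $\bv C$ stacked on $\sqrt\rho\,\bv I$, so that $\bv B^T\bv B=\bv H_m$. By Lemma~\ref{lem:prefix}, $m\norm{\bv B\bv H_m^{-1}\bv a_i}_2^2=m\,\bv a_i^T\bv H_m^{-1}\bv a_i$ lies between $\frac23\tau_i(\nu)$ and $2\tau_i(\nu)$. Draw $\bv G$ with $\tilde O(1)$ rows. By Fact~\ref{fact:jl} with error $1/2$, w.h.p.\ for all $i$,
\[
\tilde\tau_i\eqdef6m\norm{\bv G\bv B\bv H_m^{-1}\bv a_i}_2^2\in[2\tau_i(\nu),\,18\tau_i(\nu)].
\]
If $\sum_i\tilde\tau_i>36k$, then \eqref{eq:scores} forces $\nu<\Delta/k$, and we return the current $\nu$ and $p$. Otherwise the distribution proportional to $\tilde\tau$ is $(\nu/2)$-good, because $\tilde\tau_i\ge\tau_i(\nu/2)$. We adopt it and halve $\nu$.

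There are $\tilde O(1)$ rounds. Each prepares \eqref{eq:wood} and multiplies the rows of $\bv G$ by $\bv B$, $\bv H_m^{-1}$, and $\bv A^T$ in turn, which takes $\tilde O(N+dk^{\omega-1})$ time.
\end{proof}

\subsection{Recursive Preconditioning with Prefixes}

The next lemma is deterministic. It does the work of SVRG in the original proof.

\begin{lemma}[Solving in the Sample]\label{lem:rec}
Suppose that $\bv H_s\approx s\bv M+\rho\bv I$ for $s=m,16m,\ldots,16^Jm$, and that \eqref{eq:wood} has been prepared. Then for each such $s$ there is a symmetric $\bv Z_s\approx\bv H_s^{-1}$ that can be applied in $\tilde O(sr)$ time plus $O(1)$ vector operations.
\end{lemma}

\begin{proof}
Let $V_s$ be the union of the supports of $\bv c_1,\ldots,\bv c_s$, so $|V_s|\le sr$. Number the coordinates in order of first appearance, which makes each $V_s$ an initial segment. The matrix $\bv H_s$ is block diagonal, with one block on $V_s$ and $\rho\bv I$ on the complement. We give $\bv Z_s$ the same shape, with the exact inverse $\rho^{-1}\bv I$ on the complement. Let $\mathrm{cost}(s)$ be the time to apply its block on $V_s$.

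Take $\bv Z_m=\bv H_m^{-1}$, so that $\mathrm{cost}(m)=O(mr+m^2)$. For $s>m$, let $s'=s/16$. Then
\[
\bv H_{s'}\preceq\bv H_s\preceq\tfrac32(s\bv M+\rho\bv I)\preceq24(s'\bv M+\rho\bv I)\preceq48\,\bv H_{s'}.
\]
By induction $\bv Z_{s'}\approx\bv H_{s'}^{-1}$, and hence $\frac12\bv H_s^{-1}\preceq\bv Z_{s'}\preceq72\,\bv H_s^{-1}$. As $V_{s'}\subseteq V_s$, the matrix $\bv Z_{s'}$ is also block diagonal with respect to $V_s$, and its block on $V_s$ can be applied in time $\mathrm{cost}(s')+O(sr)$. Apply Fact~\ref{fact:cheb} to the $V_s$ blocks of $\bv H_s$ and $\bv Z_{s'}$, with $\kappa=144$ and $q=12$. Its error is $2e^{-2}<\frac12$, so it provides the required block of $\bv Z_s$, and
\[
\mathrm{cost}(s)\le12\,\mathrm{cost}(s/16)+O(sr).
\]
Since $12<16$, this gives $\mathrm{cost}(s)=O(s(r+m))$, which is $\tilde O(sr)$ because $r\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
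Take $\nu$ and $p$ from Lemma~\ref{lem:prob}. Let $s$ be the first of $m,16m,\ldots$ with $sr\ge N$. Since $kr\le N$, we have $sr=\tilde O(N)$. Draw $s$ fresh samples, set $\rho=m\nu+s\theta$, and prepare \eqref{eq:wood}. By Lemma~\ref{lem:prefix} and a union bound over $O(\log N)$ prefixes, w.h.p.\ Lemma~\ref{lem:rec} applies, and a product with $\bv Z_s$ costs $\tilde O(N)$. Our choice of $\rho$ gives
\[
s\bv M_\theta\preceq s\bv M+\rho\bv I\preceq\chi\cdot s\bv M_\theta,
\qquad\text{where}\qquad
\chi\eqdef1+\frac{m\nu}{s\theta}\le2+\frac{m\Delta}{ks\theta}=\tilde O\left(1+\frac{r\Delta}{N\theta}\right).
\]
Combining this with $\bv H_s\approx s\bv M+\rho\bv I$ and $\bv Z_s\approx\bv H_s^{-1}$, we get $\frac1{3\chi}\bv M_\theta^{-1}\preceq s\bv Z_s\preceq3\bv M_\theta^{-1}$. Fact~\ref{fact:cheb} with $\kappa=9\chi$ and $q=O(\sqrt\chi\log(2/\eta))$ now yields $\bv Z$ with $\norm{\theta\bv Z-\theta\bv M_\theta^{-1}}_2\le\eta$, and we return $\theta\bv Z\bv y$. Each of the $q$ steps costs $\tilde O(N)$, so the total time is
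\[
\tilde O\left(dk^{\omega-1}+N\sqrt\chi\right)=\tilde O\left(N+dk^{\omega-1}+\sqrt{Nr\Delta/\theta}\right).\qedhere
\]
\end{proof}

\end{document}
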